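\documentclass[letterpaper,11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\e}{\mathrm{e}}
\newcommand{\SAW}{\mathrm{SAW}}
\newcommand{\bit}{\mathrm{bit}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\hR}{\widehat R}
\DeclareMathOperator{\artanh}{artanh}

\title[An explicit recursion for multi-spin systems]{An Explicit Recursion for Spatial Mixing and Approximate Counting of Multi-spin Systems on Graphs of Unbounded Degree}
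\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Yang recently proved that a multi-spin system with positive interactions has strong spatial mixing and a deterministic fully polynomial-time approximation scheme (\textbf{FPTAS}) whenever $Dc<1$. Here $D$ is the polynomial connective constant of the graph and $c$ bounds the Birkhoff coefficients of the interactions. They also gave an \textbf{FPTAS} for counting proper $q$-colorings of $\mathcal G(n,d/n)$ when $q\ge(2+\eta)d$ and $d$ is large.

We give short, self-contained proofs of all three theorems. The main step is an explicit rational function that passes estimates of marginal ratios across an edge and shrinks their error by the Birkhoff coefficient, even when the estimates are mutually inconsistent. The algorithm evaluates one arithmetic formula of polynomial size, with no polytopes, linear programs or rounding. Colorings are reduced to a Potts model with positive interactions, so no block decomposition is needed.
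\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A multi-spin system weights the assignments of $q$ spins to the vertices of a graph by a product of local factors. We write an instance as $\Phi=(G,[q],\boldsymbol A,\boldsymbol\lambda)$. Here $G=(V,E)$ is a simple graph, each edge $e$ carries a symmetric interaction $A_e\in\mathbb R_{\ge0}^{q\times q}$, and each vertex $v$ carries an external field $\lambda_v\in\mathbb R_{>0}^q$. The weight of $\sigma\in[q]^V$, the partition function and the Gibbs distribution are
\[
 w(\sigma)=\prod_{v\in V}\lambda_v(\sigma(v))\prod_{uv\in E}A_{uv}(\sigma(u),\sigma(v)),\qquad
 Z(\Phi)=\sum_{\sigma}w(\sigma),\qquad
 \mu_\Phi(\sigma)=\frac{w(\sigma)}{Z(\Phi)}.
\]
The instance is \emph{positive} if all entries of all interactions are positive.

The correlation-decay method approximates $Z(\Phi)$ by truncating a recursion for marginals. Weitz \cite{Wei06} developed it for two spins, and Gamarnik and Katz \cite{GK12} and Lu and Yin \cite{LuY13} carried it to colorings and general multi-spin systems. For the hard-core model and some related models, a bound on the number of self-avoiding walks can replace a bound on the degree \cite{SSY13,SSSY17}.

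With three or more spins, the algorithmic conditions have usually been stronger than the conditions for spatial mixing. On $\mathcal G(n,d/n)$, for example, Yin \cite{Yin14} proved a form of spatial mixing for colorings at about $2d$ colors, whereas the algorithm of Yin and C.~Zhang \cite{YZ16} needs about $3d$. Li and Yang \cite{LY26a} closed this gap, and they also treated all positive systems with $Dc<1$. Their algorithm encloses each marginal vector in a rational polytope, updates the polytopes by linear-fractional programming, and rounds the results outward. For colorings, it runs on blocks built around the high-degree vertices, and the analysis controls the sizes of these blocks and counts weighted walks through them.

In this work we prove the theorems of \cite{LY26a} with an ordinary truncated recursion. The statements are theirs, and our contribution is the proof. It uses elementary calculus and Markov's inequality, and it does not rely on any of the results cited.

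\subsection{Main results}

\subsubsection*{Computation model}
Running times count bit operations on a deterministic Turing machine. Inputs to algorithms are rational and written in binary, and $|\Phi|$ and $\bit(\eps)$ denote their lengths. By an \emph{$\eps$-approximation} to $Z$ we mean a rational $\widehat Z$ with $Z\le\widehat Z\le(1+\eps)Z$.

\medskip
The Birkhoff diameter and the Birkhoff coefficient of a positive matrix $A$ are
\[
 \Delta_B(A)=\ln\max_{a,b,k,\ell}\frac{A(a,k)A(b,\ell)}{A(a,\ell)A(b,k)},\qquad
 c_B(A)=\tanh\frac{\Delta_B(A)}4 .
\]
Let $\SAW_G(v,t)$ be the set of self-avoiding walks with $t$ edges that start at $v$, and let $S_t(G)=\max_v|\SAW_G(v,t)|$. In the first two theorems we fix an integer $q\ge2$ and constants $K\ge1$, $\alpha\ge0$, $D\ge1$, $c>0$ with $Dc<1$. We consider positive instances on $n$-vertex graphs such that
\begin{equation}\label{eq:hyp}
 S_t(G)\le Kn^\alpha D^t\quad\text{for all }t\ge0,\qquad\text{and}\qquad c_B(A_e)\le c\quad\text{for all }e\in E.
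\end{equation}

\begin{theorem}[Spatial mixing]\label{thm:ssm}
Let $\Phi$ be a positive instance satisfying \eqref{eq:hyp}. Let $\sigma,\tau\in[q]^\Lambda$ for some $\Lambda\subseteq V$, let $v\notin\Lambda$, and let $r$ be the distance from $v$ to the set on which $\sigma$ and $\tau$ differ. Then
\[
 d_{\mathrm{TV}}\bigl(\mu_\Phi(v\gets\cdot\mid\Lambda\gets\sigma),\ \mu_\Phi(v\gets\cdot\mid\Lambda\gets\tau)\bigr)\le C_*n^\alpha(Dc)^r,
 \qquad C_*=\frac{8K\artanh c}{Dc^2}.
\]
For $r=\infty$ the right-hand side is read as $0$.
\end{theorem}

\begin{theorem}[Multi-spin systems]\label{thm:fptas}
Given a positive instance $\Phi$ satisfying \eqref{eq:hyp} and $\eps\in(0,1)$, a deterministic algorithm computes an $\eps$-approximation to $Z(\Phi)$ in $\bigl((n+|\Phi|+\bit(\eps))/\eps\bigr)^C$ bit operations, where $C=C(q,K,\alpha,D,c)$.
\end{theorem}

The Potts interaction has diagonal entries $\beta>0$ and off-diagonal entries $1$. Its Birkhoff coefficient is $|\beta-1|/(\beta+1)$, so the following is a special case.

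\begin{corollary}[Potts model]
Fix a rational $\beta>0$ with $D\,|\beta-1|/(\beta+1)<1$. The $q$-state Potts model with arbitrary positive fields has an \textbf{FPTAS} on graphs satisfying the first condition in \eqref{eq:hyp}, with running time as in Theorem~\ref{thm:fptas}.
\end{corollary}

Let $\Omega(G,q)$ be the set of proper $q$-colorings of $G$.

\begin{theorem}[Colorings on random graphs]\label{thm:col}
For each $\eta\in(0,1)$ there is $d_0(\eta)$ such that, for every fixed real $d\ge d_0(\eta)$ and fixed integer $q\ge(2+\eta)d$, there is a deterministic algorithm with the following property. With probability $1-O(1/n)$, the graph $G\sim\mathcal G(n,d/n)$ is $q$-colorable and, for all rational $\eps\in(0,1)$, the algorithm computes an $\eps$-approximation to $|\Omega(G,q)|$ in $\bigl((n+\bit(\eps))/\eps\bigr)^C$ bit operations, where $C=C(\eta,d,q)$.
\end{theorem}

\subsection{Technical overview}

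\subsubsection*{Inconsistent ratios}
The standard recursion writes the ratio of two marginal probabilities at $v$ as a product over the neighbors of $v$. Each factor has the form $\ip fp/\ip gp$, where $f,g$ are two rows of an interaction and $p$ is the marginal of the neighbor in a smaller instance. Different pairs of spins lead to different smaller instances. A recursive call therefore returns a matrix $X$ whose entries $X(k,\ell)$ approximate $p_k/p_\ell$ but need not be the ratios of any one vector. Reading a vector off a column of $X$ can double the error, since the ratio of two coordinates then involves two estimates. The polytopes of \cite{LY26a} avoid this loss.

We never convert $X$ into a vector. Instead we use the identity
\begin{equation}\label{eq:key}
 \frac{\ip{h^+}p}{\ip{h^-}p}=\sum_k\frac{h^+_k}{\sum_\ell h^-_\ell\,(p_\ell/p_k)},
\end{equation}
valid for a positive vector $p$ and nonzero nonnegative vectors $h^+,h^-$. Substituting estimates for the ratios $p_\ell/p_k$ on the right does not increase their multiplicative error, whether or not they are consistent. For a suitable choice of $h^\pm$, the factor $\ip fp/\ip gp$ is a M\"obius function of \eqref{eq:key}, and that function contracts by the Birkhoff coefficient. One error bound for the resulting recursion gives both Theorem~\ref{thm:ssm} and Theorem~\ref{thm:fptas}.

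\subsubsection*{Colorings as a positive system}
We give each monochromatic edge the weight $\beta=\eps q^{-n}/3$ in place of $0$. This changes the count by a factor of at most $1+\eps/3$, and it makes every configuration feasible. A vertex of high degree then passes on errors with coefficient at most $1$, so it needs no special treatment. The error at the truncation depth grows in proportion to $\ln(1/\beta)$, which costs only logarithmically many more levels. At a vertex of degree $k\le q-2$, a second explicit formula achieves the coefficient $1/(q-k-1)$.

\subsection{Discussion}

\subsubsection*{Sources of the ideas}
The telescoping recursion goes back to \cite{GK12,LuY13}, with versions for ratios in \cite{GKM15,Yin14}. We use it in the form given in \cite{LY26a}, from which we also take the plan of tracking all pairs of spins and combining Birkhoff contraction with a count of walks. Summing errors over self-avoiding walks is the method of \cite{SSY13,SSSY17,Yin14,YZ16}.

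The contraction of positive matrices is Birkhoff's theorem \cite{Bir57}, and reducing it to the $2\times2$ case is a familiar way to prove it; see \cite{EN95}. McShane's theorem \cite{McS34} already implies that each factor has \emph{some} extension to inconsistent matrices with the same Lipschitz constant. What we add are extensions given by short formulas (Lemmas~\ref{lem:rule} and~\ref{lem:potts}).

The coefficient $1/(q-k-1)$ appears for true marginals in \cite{Yin14} and for polytopes in \cite{LY26a}. Lemma~\ref{lem:paths} follows the path-weight estimate of \cite{LY26a}, with an exponential moment in place of Finner's inequality. Approaching colorings through the Potts model is standard, for instance in simulated annealing \cite{BSVV08}. Here it serves to remove the blocks of \cite{Yin14,YZ16,LY26a}.

\subsubsection*{Other recent work}
We know of no proof of Theorems~\ref{thm:fptas} and~\ref{thm:col} other than that of \cite{LY26a}. Yin and X.~Zhang \cite{YZ26} obtain \textbf{FPTAS}es whose exponent does not depend on the degree, under hypotheses on the maximum degree or on every vertex. Randomized algorithms for colorings of $\mathcal G(n,d/n)$ now work with $(1+\eta)d$ colors and fewer \cite{LY26b,Sch26}. We do not improve the deterministic threshold $(2+\eta)d$.

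\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:ssm} defines the estimator, bounds its error and proves Theorem~\ref{thm:ssm}. Theorem~\ref{thm:fptas} is proved in Section~\ref{sec:count}, and Theorem~\ref{thm:col} in Section~\ref{sec:col}.

\subsection{AI disclosure}
The proofs and the text of this paper were produced by an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Multiplicative error}
For $x,y>0$ write $x\approx_\delta y$ if $|\ln(x/y)|\le\delta$. For vectors and matrices the relation is meant entrywise. It is preserved, with the same $\delta$, by reciprocals, maxima, minima, and linear combinations whose coefficients are nonnegative and not all zero. Under products the errors add.

The \emph{ratio matrix} of a positive probability vector $p$ is $R^p(a,b)=p_a/p_b$. It determines $p$ through
\begin{equation}\label{eq:recover}
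 1/p_b=\sum_aR^p(a,b).
\end{equation}
We write $R_{\Phi,v}$ for the ratio matrix of the marginal of $v$ under $\mu_\Phi$.

\subsection{Derived instances}
Fix a positive input instance on a graph $G$. A \emph{derived instance} is obtained from it by deleting a set of vertices and, for each edge $vu$ from a deleted vertex $v$ to a surviving vertex $u$, either multiplying $\lambda_u$ entrywise by one row of $A_{vu}$ or doing nothing. Derived instances are positive. Conditioning on $\Lambda\gets\sigma$ gives the Gibbs distribution of a derived instance: delete $\Lambda$ and use row $\sigma(v)$ on each edge leaving $v\in\Lambda$.

\subsection{Formulas}
A \emph{formula} is a binary tree with rational numbers at the leaves and one of the operations $+,-,\times,\div,\min,\max$ at each internal node, such that no division by zero occurs.

\begin{fact}\label{fact:formula}
A formula with $N$ leaves, each of at most $B$ bits, can be evaluated exactly in $\mathrm{poly}(N,B)$ bit operations.
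\end{fact}
\begin{proof}
For $x=i/j$ in lowest terms put $H(x)=2\max\{|i|,|j|\}$. Each of the six operations satisfies $H(x\circ y)\le H(x)H(y)$. Hence every intermediate value has $O(NB)$ bits.
\end{proof}

\section{Spatial Mixing of Multi-spin Systems}\label{sec:ssm}

Throughout this section we fix a positive input instance on a graph $G$.

\subsection{The ratio recursion}
Let $\Phi$ be a derived instance with fields $\boldsymbol\lambda$, let $v$ be one of its vertices, and let $v_1,\dots,v_d$ be the surviving neighbors of $v$ in a fixed order. For spins $a,b$ and $i\in[d]$, define $\Phi_{i,a,b}$ by deleting $v$ and multiplying the field at $v_j$ by $A_{vv_j}(a,\cdot)$ for $j<i$ and by $A_{vv_j}(b,\cdot)$ for $j>i$. This is again a derived instance, and its graph does not depend on $i,a,b$.

\begin{lemma}\label{lem:rec}
If $p^{(i)}$ is the marginal of $v_i$ in $\Phi_{i,a,b}$, then
\[
 R_{\Phi,v}(a,b)=\frac{\lambda_v(a)}{\lambda_v(b)}\prod_{i=1}^d\frac{\ip{A_{vv_i}(a,\cdot)}{p^{(i)}}}{\ip{A_{vv_i}(b,\cdot)}{p^{(i)}}}.
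\]
\end{lemma}
\begin{proof}
Let $F_i$ be the partition function after deleting $v$ and multiplying the fields at $v_1,\dots,v_i$ by row $a$, and those at $v_{i+1},\dots,v_d$ by row $b$, of the corresponding interactions. Then $R_{\Phi,v}(a,b)=\lambda_v(a)F_d/(\lambda_v(b)F_0)$. Also $F_i=Z(\Phi_{i,a,b})\ip{A_{vv_i}(a,\cdot)}{p^{(i)}}$ and $F_{i-1}=Z(\Phi_{i,a,b})\ip{A_{vv_i}(b,\cdot)}{p^{(i)}}$. Multiply the quotients $F_i/F_{i-1}$.
\end{proof}

\subsection{Edge rules}
Fix an edge $vu$ of $G$ and spins $a\ne b$. Put
\[
 f=A_{vu}(a,\cdot),\qquad g=A_{vu}(b,\cdot),\qquad m=\min_k f_k/g_k,\qquad M=\max_k f_k/g_k .
\]
Then $\ln(M/m)\le\Delta_B(A_{vu})$, and $\ip fp/\ip gp\in[m,M]$ for every probability vector $p$.

\begin{definition}\label{def:rule}
An \emph{edge rule} for $(v,u,a,b)$ with \emph{coefficient} $\kappa$ is a map $T$ from positive $q\times q$ matrices to $[m,M]$ such that
\[
 X\approx_\delta R^p\quad\Longrightarrow\quad T(X)\approx_{\kappa\delta}\frac{\ip fp}{\ip gp}
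\]
whenever $\delta\ge0$ and $p$ is the marginal of $u$ in a derived instance.
\end{definition}

The next lemma is the heart of the proof.

\begin{lemma}\label{lem:rule}
If $m=M$, let $T(X)=m$. Otherwise let $h^+=f-mg$ and $h^-=Mg-f$, and define
\begin{equation}\label{eq:rule}
 x(X)=\sum_k\frac{h_k^+}{\sum_\ell h_\ell^-X(\ell,k)},\qquad\qquad T(X)=\frac{Mx(X)+m}{x(X)+1}.
\end{equation}
Then $T$ is an edge rule with coefficient $c_B(A_{vu})$.
\end{lemma}
\begin{proof}
The case $m=M$ is immediate. Otherwise $h^+$ and $h^-$ are nonnegative and nonzero, so $x(X)>0$ and $T(X)\in[m,M]$. By \eqref{eq:key}, $x(R^p)=\ip{h^+}p/\ip{h^-}p$. Since
\[
 Mh^++mh^-=(M-m)f\qquad\text{and}\qquad h^++h^-=(M-m)g,
\]
we get $T(R^p)=\ip fp/\ip gp$.

The function $x$ is built from nonnegative combinations and reciprocals, so $X\approx_\delta R^p$ implies $x(X)\approx_\delta x(R^p)$. Finally, $Mx+m/x\ge2\sqrt{Mm}$ for all $x>0$, and hence
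\[
 0\le\frac{\mathrm d}{\mathrm d\ln x}\ln\frac{Mx+m}{x+1}
 =\frac{M-m}{Mx+m/x+M+m}
 \le\frac{\sqrt M-\sqrt m}{\sqrt M+\sqrt m}
 =\tanh\frac{\ln(M/m)}4\le c_B(A_{vu}).\qedhere
\]
\end{proof}

\subsection{The estimator}
Suppose that an edge rule $T_{v,u,a,b}$ has been chosen for every $(v,u,a,b)$, with a coefficient $\kappa_u>0$ that depends only on $u$. For a derived instance $\Phi$ and a vertex $v$ of it, let $\hR^0_{\Phi,v}$ be the all-ones matrix. For $t\ge1$ let $\hR^t_{\Phi,v}$ have diagonal entries $1$ and off-diagonal entries
\begin{equation}\label{eq:est}
 \hR^t_{\Phi,v}(a,b)=\frac{\lambda_v(a)}{\lambda_v(b)}\prod_{i=1}^dT_{v,v_i,a,b}\Bigl(\hR^{t-1}_{\Phi_{i,a,b},\,v_i}\Bigr).
\end{equation}
For an induced subgraph $G'$ of $G$ and $t\ge1$, define
\begin{equation}\label{eq:W}
 W_t(G',v)=\sum_{(u_0,\dots,u_t)\in\SAW_{G'}(v,t)}\ \prod_{j=1}^{t-1}\kappa_{u_j},\qquad\quad W_t(G)=\max_vW_t(G,v).
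\end{equation}
Clearly $W_t(G',v)\le W_t(G)$.

\begin{proposition}\label{prop:err}
Suppose $\Delta_B(A_e)\le\overline\Delta$ for all $e$. For every derived instance $\Phi$ on a graph $G'$, every vertex $v$ of $G'$ and every $t\ge1$,
\[
 \hR^t_{\Phi,v}\approx_\delta R_{\Phi,v}\qquad\text{with}\quad\delta=\overline\Delta\,W_t(G',v).
\]
\end{proposition}
\begin{proof}
We use induction on $t$, comparing \eqref{eq:est} with Lemma~\ref{lem:rec} factor by factor. For $t=1$, each factor and its estimate lie in the same interval $[m,M]$. The total error is therefore at most $d\,\overline\Delta=\overline\Delta\,W_1(G',v)$. For $t\ge2$, the induction hypothesis and Definition~\ref{def:rule} bound the error in each entry by
\[
 \sum_{i=1}^d\kappa_{v_i}\,\overline\Delta\,W_{t-1}(G'-v,v_i)=\overline\Delta\,W_t(G',v).\qedhere
\]
\end{proof}

Under \eqref{eq:hyp} we use the rules of Lemma~\ref{lem:rule} with $\kappa_u=c$ for all $u$. Then
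\begin{equation}\label{eq:Wspin}
 W_t(G)=c^{t-1}S_t(G)\le(K/c)\,n^\alpha(Dc)^t.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ssm}]
If $r=\infty$, the two conditions agree on the component of $v$, so the marginals are equal. If $r=1$, the claimed bound exceeds $1$ because $\artanh c\ge c$. Assume $2\le r<\infty$, and let $\Phi^\sigma$ and $\Phi^\tau$ be the two conditioned instances on $G-\Lambda$. They have the same interactions, and they have the same fields at all vertices within distance $r-2$ of $v$.

The rules \eqref{eq:rule} do not depend on the fields. By induction on $t$, the matrix $\hR^t$ at $v$ thus involves only the fields within distance $t-1$ of $v$. Hence $\hR^{r-1}_{\Phi^\sigma,v}=\hR^{r-1}_{\Phi^\tau,v}$. Proposition~\ref{prop:err} with $\overline\Delta=4\artanh c$, together with \eqref{eq:Wspin}, gives
\[
 R_{\Phi^\sigma,v}\approx_{2\delta}R_{\Phi^\tau,v},\qquad\text{where}\quad\delta=(K\overline\Delta/c)\,n^\alpha(Dc)^{r-1}.
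\]
By \eqref{eq:recover} the two marginals also satisfy $\approx_{2\delta}$. Their total variation distance is therefore at most $1-\e^{-2\delta}\le2\delta=C_*n^\alpha(Dc)^r$.
\end{proof}

\section{Approximate Counting with Positive Interactions}\label{sec:count}

Say that an edge rule has \emph{length} at most $L$ if it is given by a formula with at most $L$ leaves, each of which is an entry of $X$, an entry of $A_{vu}$, or an integer in $[q]$. The rules of Lemma~\ref{lem:rule} have length $O(q^3)$ and can be written down in polynomial time.

\begin{proposition}\label{prop:count}
Fix $q,L,K\ge1$, $\alpha\ge0$ and $\rho,\kappa_0\in(0,1)$. Suppose that a positive instance $\Phi$ on an $n$-vertex graph $G$ is given together with edge rules of length at most $L$, whose coefficients satisfy $\kappa_u\ge\kappa_0$ and
\begin{equation}\label{eq:decay}
 W_t(G)\le Kn^\alpha\rho^t\qquad\text{for all }t\ge1.
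\end{equation}
Then an $\eps$-approximation to $Z(\Phi)$ can be computed in $\bigl((|\Phi|+\bit(\eps))/\eps\bigr)^C$ bit operations, where $C$ depends only on the fixed constants.
\end{proposition}
\begin{proof}
We use the usual self-reduction \cite{JVV86}. Identify $V$ with $[n]$, and let $\Phi^{(v)}$ be the instance conditioned on the vertices $1,\dots,v-1$ having spin $1$. By the chain rule and \eqref{eq:recover},
\[
 Z(\Phi)=w(1,\dots,1)\prod_{v=1}^n\sum_{a\in[q]}R_{\Phi^{(v)},v}(a,1).
\]
Let $Y$ be the same expression with each $R$ replaced by $\hR^t$. The algorithm outputs $(1+\eps/4)Y$.

\emph{Accuracy.} All entries of the interactions lie in $[2^{-|\Phi|},2^{|\Phi|}]$, so we may take $\overline\Delta=3|\Phi|$ in Proposition~\ref{prop:err}. Thus $Y\approx_\delta Z(\Phi)$ with $\delta=3|\Phi|Kn^{\alpha+1}\rho^t$. Since $|\Phi|\ge\max\{n,2\}$, there is an integer $C_0=C_0(K,\alpha,\rho)$ such that
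\[
 t=C_0\lceil\log_2(|\Phi|/\eps)\rceil
\]
gives $\delta\le\eps/8$. The output is then an $\eps$-approximation, because $(1+\eps/4)\e^{-\eps/8}\ge1$ and $(1+\eps/4)\e^{\eps/8}\le1+\eps$.

\emph{Running time.} Expand one entry of $\hR^t_{\Phi^{(v)},v}$ into a formula by applying \eqref{eq:est} repeatedly. Each occurrence of an entry of some $\hR^{t-j}$ corresponds to a self-avoiding walk of length $j$ from $v$. A rule mentions at most $L$ entries of its argument, so each such walk accounts for at most $L^j$ occurrences.

Apart from its recursive calls, an occurrence contributes at most $Ln$ leaves through its edge rules. It contributes at most $2n$ more through its two field entries, since a field entry of a derived instance is a product of at most $n$ input numbers. Moreover $S_0(G)=1$, and $S_j(G)\le\kappa_0^{-j}W_j(G)\le Kn^\alpha\kappa_0^{-j}$ for $j\ge1$. The number of leaves is therefore at most
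\[
 (L+2)n\sum_{j=0}^tL^jS_j(G)\le(L+2)(t+1)Kn^{\alpha+1}(L/\kappa_0)^t=(|\Phi|/\eps)^{O(1)}.
\]
So the output is the value of a formula of size $(|\Phi|/\eps)^{O(1)}$. The recursion \eqref{eq:est} writes this formula down in time polynomial in its size and the input length, and Fact~\ref{fact:formula} evaluates it.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fptas}]
Apply Proposition~\ref{prop:count} to the rules of Lemma~\ref{lem:rule}, with $\kappa_0=c$ and $\rho=Dc$. Condition \eqref{eq:decay} holds by \eqref{eq:Wspin}, with $K/c$ in place of $K$.
\end{proof}

\section{Proper Colorings on Sparse Random Graphs}\label{sec:col}

In this section $q\ge3$, and $W_t(G)$ is defined by \eqref{eq:W} with
\begin{equation}\label{eq:kappa}
 \kappa_u=\kappa(\deg_G(u)),\qquad
 \kappa(k)=\begin{cases}1/(q-k-1),&k\le q-2,\\ 1,&k\ge q-1.\end{cases}
\end{equation}
Degrees always refer to the input graph $G$.

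\subsection{Edge rules for the Potts model}
For $\beta\in(0,1)$ let $\Phi_\beta$ be the instance on $G$ with unit fields in which every edge has the Potts interaction with diagonal $\beta$.

\begin{lemma}\label{lem:potts}
For every $\beta\in(0,1)$, the instance $\Phi_\beta$ has edge rules of length $O(q^3)$ with the coefficients \eqref{eq:kappa}. They can be written down in polynomial time.
\end{lemma}
\begin{proof}
Fix $(v,u,a,b)$. If $\deg_G(u)\ge q-1$, use Lemma~\ref{lem:rule}, whose coefficient is less than $1$. Otherwise put $s=q-\deg_G(u)\ge2$, and let $p$ be the marginal of $u$ in a derived instance.

We first show that $p_\ell\le1/s$ for every color $\ell$. Given the colors of the surviving neighbors of $u$, the weight of $\ell$ at $u$ is $\beta^{n_\ell}$, where the $n_\ell$ are nonnegative integers with sum at most $\deg_G(u)$. All these weights are at most $1$, and at least $s$ of them equal $1$. So each conditional probability is at most $1/s$, and the bound follows by averaging.

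Put $\theta=1-\beta$. The factor to be estimated is $(1-\theta p_a)/(1-\theta p_b)$, and $[m,M]=[\beta,1/\beta]$. This factor equals $\Psi(y^*,z^*)$, where
\[
 \Psi(y,z)=\frac{1-y\min\{1,1/z\}}{1-y\min\{1,z\}},\qquad y^*=\theta\max\{p_a,p_b\},\qquad z^*=p_b/p_a .
\]
Define $T(X)=\Psi(y,z)$ with
\[
 y=\theta\min\Bigl\{\frac1s,\ \max\Bigl\{\frac1{\sum_\ell X(\ell,a)},\ \frac1{\sum_\ell X(\ell,b)}\Bigr\}\Bigr\},\qquad z=X(b,a).
\]
This formula has length $O(q)$. Since $y\le\theta$, its value lies in $[1-y,1/(1-y)]\subseteq[\beta,1/\beta]$.

Suppose $X\approx_\delta R^p$. Then $z\approx_\delta z^*$. By \eqref{eq:recover} and the bound $p_\ell\le1/s$, also $y\approx_\delta y^*$, and both $y$ and $y^*$ lie in $(0,1/s]$. In the region $0<y\le1/s$, $0<z<1$ we have $\Psi=(1-y)/(1-yz)$, and so
\[
 \Bigl|\frac{\partial\ln\Psi}{\partial\ln y}\Bigr|+\Bigl|\frac{\partial\ln\Psi}{\partial\ln z}\Bigr|
 =\Bigl(\frac y{1-y}-\frac{yz}{1-yz}\Bigr)+\frac{yz}{1-yz}
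 =\frac y{1-y}\le\frac1{s-1}=\kappa_u .
\]
The same bound holds for $z>1$, because $\Psi(y,z)=1/\Psi(y,1/z)$. The function $\Psi$ is continuous and equals $1$ on the line $z=1$. Integrating along the segment from $(\ln y^*,\ln z^*)$ to $(\ln y,\ln z)$ gives $T(X)\approx_{\kappa_u\delta}\Psi(y^*,z^*)$.
\end{proof}

\subsection{Random graph properties}
We need two first-moment estimates. In both, $d$ and $q$ are fixed and $G\sim\mathcal G(n,d/n)$.

\begin{lemma}\label{lem:paths}
For each $\eta\in(0,1)$ there are $d_0\ge20$ and $\rho\in(0,1)$ such that the following holds for $d\ge d_0$ and $q\ge(2+\eta)d$. With probability $1-O(1/n)$, we have $W_t(G)\le n^2\rho^t$ for all $t\ge1$.
\end{lemma}
\begin{proof}
Put $\zeta=1+\eta/2$ and $\gamma=1/(\zeta d-1)$. If $k\le\zeta d$, then $q-k-1\ge\zeta d-1\ge1$, so $\kappa(k)\le\gamma$. For larger $k$ we have $\kappa(k)\le1$. Hence
\begin{equation}\label{eq:split}
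 \kappa(k)\le\gamma+\zeta^{(k-\zeta d)/2}\qquad\text{for all }k\ge0.
\end{equation}

Fix distinct vertices $u_0,\dots,u_t$ and condition on the event $\mathcal P$ that they form a path in this order. Let $S\subseteq\{u_1,\dots,u_{t-1}\}$. For each pair $e$ of vertices that is not an edge of the path, let $\xi_e$ indicate that $e\in E$, and put $j_e=|e\cap S|$. The $\xi_e$ remain independent with mean $d/n$, and
\[
 \sum_{u\in S}\deg_G(u)=2|S|+\sum_ej_e\xi_e,\qquad\qquad\sum_ej_e\le n|S|.
\]
Since $\zeta^{j/2}-1\le j(\zeta-1)/2$ for $j\in\{0,1,2\}$, we have $\E\,\zeta^{j_e\xi_e/2}\le\exp\bigl(j_e(\zeta-1)d/(2n)\bigr)$. Therefore
\[
 \E\Bigl[\,\prod_{u\in S}\zeta^{(\deg_G(u)-\zeta d)/2}\Bigm|\mathcal P\Bigr]\le\omega^{|S|},
 \qquad\text{where}\quad\omega=\zeta\exp\Bigl(-\frac d2(\zeta\ln\zeta-\zeta+1)\Bigr).
\]
Applying \eqref{eq:split} to each $u_j$ and expanding the product over subsets $S$, we obtain $\E[\prod_{j=1}^{t-1}\kappa_{u_j}\mid\mathcal P]\le(\gamma+\omega)^{t-1}$. There are at most $n^{t+1}$ choices of $u_0,\dots,u_t$, and $\Pr[\mathcal P]=(d/n)^t$. Thus
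\[
 \E\,W_t(G)\le nd\,(d\gamma+d\omega)^{t-1}.
\]

As $d\to\infty$ we have $d\gamma\to1/\zeta$, and $d\omega\to0$ because $\zeta\ln\zeta-\zeta+1>0$. Neither quantity depends on $q$. Take $\rho=\zeta^{-1/4}$, and choose $d_0\ge20$ so that $d\gamma+d\omega\le\rho^2$ for all $d\ge d_0$. Then $\E\sum_{t\ge1}\rho^{-t}W_t(G)=O(n)$. By Markov's inequality this sum is at most $n^2$ with probability $1-O(1/n)$.
\end{proof}

The second estimate is standard, and we include it for completeness.

\begin{lemma}\label{lem:colorable}
If $d\ge20$ and $q\ge2d$, then $G$ is $q$-colorable with probability at least $1-2/n$.
\end{lemma}
\begin{proof}
A minimal subgraph that is not $q$-colorable has minimum degree at least $q$. If it has $k$ vertices, these span at least $dk$ edges. Fix a set of $k$ vertices, let $N$ be the number of edges it spans, and put $x=k/n$. Then $\E(1+1/x)^N\le\exp\bigl(\binom k2\frac d{nx}\bigr)\le\e^{dk/2}$, so
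\[
 \Pr[N\ge dk]\le\Bigl(\frac{\sqrt\e\,x}{1+x}\Bigr)^{dk}.
\]
The base is at most $\min\{\sqrt\e\,x,\,5/6\}$, and there are at most $(\e/x)^k$ sets of size $k$. The expected number of such sets with $N\ge dk$ is therefore at most $\bigl(\e^2(5/6)^{d-2}x\bigr)^k\le(x/2)^k\le k2^{-k}/n$. Summing over $k\ge1$ gives $2/n$.
\end{proof}

\subsection{Approximation scheme for proper colorings}
The algorithm uses no property of the random graph beyond these two lemmas.

\begin{proposition}\label{prop:col}
Fix $q\ge3$, $K\ge1$, $\alpha\ge0$ and $\rho\in(0,1)$. Let $G$ be a $q$-colorable graph on $n$ vertices that satisfies \eqref{eq:decay} with the coefficients \eqref{eq:kappa}. Then an $\eps$-approximation to $|\Omega(G,q)|$ can be computed in $\bigl((n+\bit(\eps))/\eps\bigr)^C$ bit operations, where $C=C(q,K,\alpha,\rho)$.
\end{proposition}
\begin{proof}
Take $\beta=\eps q^{-n}/3$. In $\Phi_\beta$, a proper coloring has weight $1$ and every other assignment has weight at most $\beta$. Since $|\Omega(G,q)|\ge1$,
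\[
 |\Omega(G,q)|\le Z(\Phi_\beta)\le|\Omega(G,q)|+\eps/3\le(1+\eps/3)\,|\Omega(G,q)|.
\]
Apply Proposition~\ref{prop:count} to $\Phi_\beta$ with the rules of Lemma~\ref{lem:potts}, with $\kappa_0=1/q$ and accuracy $\eps/3$. None of the constants in that proposition depends on $\beta$, and $|\Phi_\beta|$ is polynomial in $n+\bit(\eps)$. This gives the stated running time. The result is an $\eps$-approximation to $|\Omega(G,q)|$ because $(1+\eps/3)^2\le1+\eps$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:col}]
Take $d_0$ and $\rho$ from Lemma~\ref{lem:paths}. By Lemmas~\ref{lem:paths} and~\ref{lem:colorable}, with probability $1-O(1/n)$ the graph satisfies the hypotheses of Proposition~\ref{prop:col} with $K=1$ and $\alpha=2$. This event does not depend on $\eps$.
\end{proof}

\begin{remark}
For proper colorings, the counting theorem of \cite{YZ16} assumes the analogue of \eqref{eq:decay} with the coefficient $2/(q-k-1)$ at low degrees, together with a local sparsity condition. Proposition~\ref{prop:col} needs neither the factor $2$ nor local sparsity.
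\end{remark}

\end{document}
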